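\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbf{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand{\tilde}{\widetilde}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\sgn}{sgn}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Semi-Riemannian triangle comparison]
{A short proof of the Alexander--Bishop triangle comparison theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53B30, 53C21}

\begin{abstract}
Alexander and Bishop characterized the semi-Riemannian curvature bounds
$R\ge K$ and $R\le K$ by local comparison of signed distances on
geodesic triangles. We give a short, self-contained proof of their
theorem. A single integral formula, valid in every signature and along
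geodesics of every causal character, relates the Hessian of the modified
distance function to curvature. Both directions of the theorem follow
from this formula and the maximum principle on an interval. The proof
needs no angles, hinge or straightening lemmas, Jacobi fields, or
perturbation of the curvature.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\subsection{Main theorem}

A bound on the sectional curvature of a Riemannian manifold can be read
off from distances: small geodesic triangles are fatter, or thinner, than
triangles with the same sides in a surface of constant curvature.
Alexandrov geometry takes this property as a definition.

For indefinite metrics, two kinds of bound have been studied. Harris
\cite{H} bounded the curvature of timelike planes in a Lorentz manifold,
and compared timelike triangles. Andersson and Howard \cite{AH} bounded
the curvature tensor itself, in any signature. To state their condition,
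fix $K\in\R$ and put
\begin{equation}\label{eq:Q}
Q(u,v)=\ip{R(u,v)u}{v}-K\bigl(\ip uu\ip vv-\ip uv^2\bigr),
\end{equation}
where $R(u,v)=\nabla^2_{v,u}-\nabla^2_{u,v}$, as in \cite{O'N}. One writes
$R\ge K$ if $Q\ge0$, and $R\le K$ if $Q\le0$. Thus $R\ge K$ says that
definite planes have curvature at least $K$, and nondegenerate indefinite
planes have curvature at most $K$.

Alexander and Bishop \cite{AB} discovered that these bounds are equivalent
to triangle comparisons, once lengths are given signs. Their theorem is
one of the sources of the synthetic Lorentzian geometry of Kunzinger and
S\"amann \cite{KS}. Alexander and Karr \cite{AK} applied the underlying
Hessian estimate to space-time convex functions, and Beran, Kunzinger,
Ohanyan and Rott \cite{BKOR} adapted the arguments of \cite{AB} to
timelike bounds. We know of no proof of the full theorem other than the
original one. The purpose of this paper is to give a simpler one.

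We use the terminology of \cite{AB}. A geodesic $\gamma$ has parameter
interval $[0,1]$, \emph{energy} $e=\ip{\gamma'}{\gamma'}$, and
\emph{signed length} $\sgn(e)\sqrt{|e|}$. An open set $U$ is a
\emph{normal neighborhood} if, for every $q\in U$, the map $\exp_q$ carries
some open set star-shaped about $0$ diffeomorphically onto $U$. Two points
$x,y\in U$ are then joined by exactly one geodesic in $U$. Its energy
$E(x,y)$ is symmetric, and smooth in each variable. Its signed length is
the \emph{signed distance} from $x$ to $y$.

The \emph{model planes} are the complete simply connected surfaces of
constant curvature $K$: the Riemannian plane $S_K$, the Lorentz plane
$M_K$, and the negative definite plane $-S_{-K}$. (The last is written
$-S_K$ in \cite[Theorem 1.1]{AB}; the plane intended there, as in the
abstract of \cite{AB}, is the one of curvature $K$.) A \emph{model
triangle} for a geodesic triangle is a triangle in a model plane with the
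same signed sidelengths. A point of a triangle is specified by a side and
a parameter value, and these also specify the \emph{corresponding} point
of the model.

Let a triangle have sides of energies $e_{12},e_{23},e_{13}$, and put
$\theta_{ij}=\sqrt{\max(Ke_{ij},0)}$. It \emph{satisfies size bounds for
$K$} if
\begin{equation}\label{eq:size}
\theta_{12},\ \theta_{23},\ \theta_{13}<\pi
\qquad\text{and}\qquad
\theta_{12}+\theta_{23}+\theta_{13}<2\pi .
\end{equation}
The second condition follows from the first unless the $\theta_{ij}$
satisfy the strict triangle inequality. So \eqref{eq:size} is the
condition of \cite[\S2]{AB} written without cases, except that we also
allow three null sides. A normal neighborhood is \emph{normal for $K$} if
all its triangles satisfy \eqref{eq:size}. Signed distance on a model
triangle is measured along geodesics whose energy satisfies $Ke<\pi^2$;
we check in \S\ref{sec:model} that it is well defined.

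\begin{thm}[Alexander--Bishop]\label{thm:main}
Let $M$ be a semi-Riemannian manifold.
\begin{enumerate}
\item[1.] Suppose $R\ge K$ $(R\le K)$, and let $U\subset M$ be normal for
$K$. Then on every geodesic triangle in $U$, the signed distance between
any two points is $\ge$ $(\le)$ the signed distance between the
corresponding points of a model triangle.
\item[2.] Suppose every point of $M$ has a normal neighborhood in which
this comparison holds for the triangles that satisfy size bounds for $K$.
Then $R\ge K$ $(R\le K)$.
\end{enumerate}
\end{thm}

\subsection{Approach}

We keep the framework that Alexander and Bishop adapted from Karcher
\cite{Kr}: the energy from a point is replaced by a modified distance
function, whose restrictions to geodesics obey a scalar differential
inequality. The work is to determine the sign of an operator $D$, the
difference between the model Hessian of this function and its actual
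Hessian.

The operator $D$ satisfies a Riccati equation along radial geodesics. The
obstacle is its quadratic term $\ip{Dv}{Dv}$, which has no sign when the
metric is indefinite. In \cite{AB}, following \cite{AH}, this is overcome
by perturbing the curvature, expanding to second order at the base point,
and examining a first time at which a strict inequality fails. Null
geodesics are reached by a limit. The converse requires a separate
expansion of Jacobi fields. Semi-Riemannian hinge and straightening lemmas
are used to pass between different forms of triangle comparison.

Here we evaluate $D$ on a vector field chosen so that the quadratic term
cancels. The device is borrowed from Eschenburg and Heintze \cite{EH}, who
compared Riemannian shape operators by noting that the difference of two
Riccati solutions solves a linear equation whose coefficient is their
mean. Such linearizations are also standard for general symmetric Riccati
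equations; see \cite{Ro} and the appendix of \cite{BR}. What we observe is
that, for the modified distance function, this linear equation is regular
at the base point and indifferent to signature and causal character. It
integrates to an identity, which gives Part~1 when the field is prescribed
at the far end of the geodesic, and Part~2 when it is prescribed at the
base point.

The triangle lemmas are avoided by using symmetry. We keep one model
triangle throughout, and apply the maximum principle first in one variable
of the distance function and then in the other.

\subsection{Outline of paper}

In \S\ref{sec:model} we describe the modified distance on the model planes
and construct model triangles. The integral formula is proved in
\S\ref{sec:formula}, and Theorem~\ref{thm:main} in \S\ref{sec:proof}.
Beyond the definitions, we use only the Gauss lemma and the description of
space forms and their geodesics by quadrics \cite[Chapters 4, 5, 8]{O'N}.

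\section{Modified distance and triangles in model planes}\label{sec:model}

Define
\[
\varphi(e)=\sum_{n\ge1}\frac{(-K)^{n-1}e^n}{(2n)!},
\]
so that
\begin{equation}\label{eq:phi}
1-K\varphi(e)=\cos\sqrt{Ke},\qquad
2\varphi'(e)=\frac{\sin\sqrt{Ke}}{\sqrt{Ke}} .
\end{equation}
Trigonometric expressions stand for their power series, and so make sense
when $Ke\le0$. On the interval $Ke<\pi^2$ we have $\varphi'>0$. In this
range, comparing signed lengths is the same as comparing values of
$\varphi$. To a geodesic of energy $e$ we attach the function
\[
s(t)=\frac{\sin (t\sqrt{Ke})}{\sqrt{Ke}} .
\]
It has $s(0)=0$ and $s'(0)=1$, and is positive on $(0,1]$ if $Ke<\pi^2$.

For $K=0$ the model planes are the semi-Euclidean planes $\R^2_k$. For
$K\ne0$ they are the universal covers of the components of the quadrics
$\Sigma=\{x\in\R^3_k:\ip xx=1/K\}$, and in formulas we replace a point by
its image in $\Sigma$. In either case a geodesic of energy $e$ satisfies
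$\gamma''=-Ke\gamma$ in the ambient vector space. Put
\[
\tilde h(x,y)=\tfrac12\ip{x-y}{x-y}.
\]

\begin{lem}[Chord Lemma]\label{lem:chord}
Let $x$ be a point, and $\gamma$ a geodesic of energy $e$, in a model
plane. Then $u(t)=\tilde h(x,\gamma(t))$ satisfies
\begin{equation}\label{eq:model}
u''+Keu=e .
\end{equation}
If $\gamma$ joins $x$ to $y$, then $\tilde h(x,y)=\varphi(e)$.
\end{lem}

\begin{proof}
We have $u''=e-Ke\ip{\gamma-x}{\gamma}$, and $\ip{\gamma-x}{\gamma}=u$ if
$K\ne0$. This is \eqref{eq:model}. If $\gamma(0)=x$, then $u(0)=u'(0)=0$,
and the solution with these initial values is $\varphi(t^2e)$.
\end{proof}

In particular, all geodesics with $Ke<\pi^2$ between two given points have
the same energy. The next lemma serves only to show that the model
distances in Theorem~\ref{thm:main} exist.

\begin{lem}[Model Triangle Lemma]\label{lem:triangle}
A triangle satisfying size bounds for $K$ has a model triangle. Any two
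points of any such model are joined by a geodesic with $Ke<\pi^2$.
\end{lem}

\begin{proof}
By diagonalization, every real symmetric $n\times n$ matrix is the Gram
matrix of $n$ vectors in some $\R^n_k$. For $K=0$, take as vertices the
origin and two vectors with scalar squares $e_{12},e_{13}$ and inner
product $(e_{12}+e_{13}-e_{23})/2$. The second claim is then trivial.

For $K\ne0$, take $p_1,p_2,p_3\in\R^3_k$ with
$K\ip{p_i}{p_j}=\cos\sqrt{Ke_{ij}}$, where $e_{ii}=0$. By \eqref{eq:size}
there are angles $\alpha_{ij}\in(\theta_{ij},\pi)$ with sum $2\pi$. Let
$n_1,n_2,n_3$ be unit vectors in the Euclidean plane making these angles.
Then $K\ip{p_i}{p_j}\ge\cos\theta_{ij}>n_i\cdot n_j$ for $i\ne j$. So a
convex combination $z=\sum a_ip_i$ has either a single nonzero
coefficient, and $K\ip zz=1$, or else
\[
K\ip zz>\Bigl|\sum a_in_i\Bigr|^2\ge0 .
\]
Radial projection $z\mapsto z/\sqrt{K\ip zz}$ therefore maps the simplex
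of coefficients into $\Sigma$, and this map lifts to the model plane. The
image of a segment lies in a plane through the origin, so it is a geodesic
up to parametrization. It contains no antipodal pair, so it has
$Ke<\pi^2$. By Lemma~\ref{lem:chord}, the three edges go to geodesics of
energies $e_{ij}$. This gives a model triangle with the stated property.

Every model triangle arises in this way: its vertices have the above inner
products by Lemma~\ref{lem:chord}, and its sides
$\bigl(s(1-t)p_i+s(t)p_j\bigr)/s(1)$ are the radial projections of their
chords.
\end{proof}

\section{An integral formula for the Hessian}\label{sec:formula}

Fix a point $q$ in a normal neighborhood $U$ of $M$. On $U$, define the
\emph{modified distance function} $h=\varphi(E(q,\cdot))$, and put
\[
G=\grad h,\qquad c=1-Kh,\qquad Dv=cv-\nabla_vG .
\]
Then $D=D_q$ is a smooth field of self-adjoint operators. It measures the
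failure of \eqref{eq:model}: for a geodesic $\gamma$ in $U$ of energy $e$,
\begin{equation}\label{eq:defect}
(h\circ\gamma)''+Ke\,(h\circ\gamma)=e-\ip{D\gamma'}{\gamma'} .
\end{equation}

\begin{prop}[Integral Formula]\label{prop:formula}
Let $\sigma$ be a geodesic in $U$ that starts at $q$ and has energy $e$,
where $Ke<\pi^2$. The linear equation
\begin{equation}\label{eq:V}
V'=-\frac1{2s}\,DV
\end{equation}
for vector fields along $\sigma$ has smooth coefficients on all of
$[0,1]$. Every solution satisfies
\begin{equation}\label{eq:formula}
s(\tau)\ip{DV}{V}(\tau)=\int_0^\tau s^2\,Q(\sigma',V)\,dt,
\qquad 0\le\tau\le1 .
\end{equation}
\end{prop}

\begin{proof}
Consider first any geodesic $\sigma$ in $U$ from $q$. At $\sigma(t)$ the
function $E(q,\cdot)$ has value $t^2e$ and, by the Gauss lemma, gradient
$2t\sigma'(t)$ \cite[p.~128]{O'N}. So by \eqref{eq:phi},
\begin{equation}\label{eq:radial}
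G=s\sigma',\qquad c=s'\qquad\text{along }\sigma .
\end{equation}
Hence $\nabla_{\sigma'}G=c\sigma'$, that is, $D\sigma'=0$. Since $\sigma$
was arbitrary, $DG=0$ on $U$, and $D$ vanishes at $q$. The latter fact
shows that $D/s$ is smooth on $[0,1]$ when $Ke<\pi^2$.

For any tangent vector $v$, differentiating $DG=0$ gives
\[
(\nabla_vD)G=-D\nabla_vG=D^2v-cDv .
\]
On the other hand, since $\grad c=-KG$, the definitions of $D$ and $R$
give
\[
(\nabla_GD)v-(\nabla_vD)G=R(G,v)G-K\bigl(\ip GGv-\ip GvG\bigr).
\]
Add these equations and take the inner product with $v$:
\[
\ip{(\nabla_GD)v}{v}+c\ip{Dv}{v}=\ip{Dv}{Dv}+Q(G,v).
\]
By \eqref{eq:radial}, along $\sigma$ this reads
\begin{equation}\label{eq:riccati}
\ip{(sD)'v}{v}=\ip{Dv}{Dv}+s^2Q(\sigma',v).
\end{equation}
If $V$ solves \eqref{eq:V}, then $2s\ip{DV}{V'}=-\ip{DV}{DV}$. Therefore
\[
\ip{sDV}{V}'=\ip{(sD)'V}{V}+2s\ip{DV}{V'}=s^2Q(\sigma',V),
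\]
and integration from $0$ to $\tau$ gives \eqref{eq:formula}.
\end{proof}

\begin{rem}
With a factor $\lambda$ in place of $\frac12$ in \eqref{eq:V}, the term
$(1-2\lambda)\ip{DV}{DV}$ would be left over. For a positive definite
metric one may take $\lambda=0$ (parallel fields) to treat lower curvature
bounds, and $\lambda=1$ (Jacobi fields vanishing at $q$, divided by $s$)
to treat upper bounds. The value halfway between them treats both, in
every signature.
\end{rem}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We need the following classical fact.

\begin{lem}[Maximum Principle]\label{lem:max}
Let $\kappa<\pi^2$. If $f''+\kappa f\le0$ on $[0,1]$ and $f(0),f(1)\ge0$,
then $f\ge0$.
\end{lem}

\begin{proof}
Choose $a\in(0,\pi)$ with $a^2>\kappa$. Then
$w(t)=\cos\bigl(a(t-\frac12)\bigr)$ is positive on $[0,1]$. Suppose
$\mu=\max(-f/w)>0$. The function $g=f+\mu w$ is nonnegative and vanishes
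at an interior point, where consequently $g''+\kappa g\ge0$. But
$g''+\kappa g\le\mu(\kappa-a^2)w<0$.
\end{proof}

Consider a triangle in a normal neighborhood $U$ that satisfies size
bounds for $K$, and fix a model triangle for it. For points $x,y$ of the
triangle, with corresponding points $\tilde x,\tilde y$, put
\[
\delta(x,y)=\varphi(E(x,y))-\tilde h(\tilde x,\tilde y).
\]
This function is symmetric, and by Lemma~\ref{lem:chord} it vanishes when
$x$ and $y$ are both vertices. Provided $KE(x,y)<\pi^2$, Lemmas
\ref{lem:chord} and \ref{lem:triangle} show that $\delta(x,y)$ has the
same sign as the signed distance from $x$ to $y$ minus that from
$\tilde x$ to $\tilde y$. If $\gamma$ is a side of energy $e$, then the
corresponding side also has energy $e$. Subtracting \eqref{eq:model} from
\eqref{eq:defect}, with base point $x$, we obtain
\begin{equation}\label{eq:key}
f''+Kef=-\ip{D_x\gamma'}{\gamma'},
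\qquad\text{where } f(t)=\delta(x,\gamma(t)).
\end{equation}

We write out the case $R\ge K$. For $R\le K$, apply the same arguments to
$-Q$, $-D$ and $-\delta$.

\begin{proof}[Proof of Part 1]
Every geodesic in $U$ is a side of some triangle, so $KE<\pi^2$ on
$U\times U$. Given $x,y\in U$ and $v\in T_yM$, solve \eqref{eq:V} along
the geodesic from $x$ to $y$ with $V(1)=v$. Since $Q\ge0$, formula
\eqref{eq:formula} gives $\ip{D_xv}{v}\ge0$. By \eqref{eq:key} and
Lemma~\ref{lem:max}, for every point $x$ of the triangle:
\begin{quote}
\emph{If $\delta(x,\cdot)\ge0$ at the three vertices, then
$\delta(x,\cdot)\ge0$ on the whole triangle.}
\end{quote}
The hypothesis holds when $x$ is a vertex. So $\delta\ge0$ whenever its
first argument is a vertex, and by symmetry whenever its second argument
is. But this says that the hypothesis holds for every $x$. Hence
$\delta\ge0$ for all pairs of points.
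\end{proof}

\begin{proof}[Proof of Part 2]
Suppose $Q(u,v)<0$ for some $u,v\in T_qM$, and let $U$ be a normal
neighborhood of $q$ in which the comparison holds. We may take $u$ to be
nonnull, and so small that $\sigma(t)=\exp_q(tu)$ lies in $U$ and
$K\ip uu<\pi^2$. Solve \eqref{eq:V} with $V(0)=v$. For small $\tau>0$ the
integrand in \eqref{eq:formula} is negative on $(0,\tau]$, so
$\ip{D_qV}{V}(\tau)<0$.

Let $\gamma$ be the geodesic from $\sigma(\tau)$ with initial velocity
$\varepsilon V(\tau)$. For small $\varepsilon>0$, continuity gives
$\ip{D_q\gamma'}{\gamma'}<0$ and $KE(q,\gamma)<\pi^2$ on $[0,1]$, and the
triangle with vertices $q,\gamma(0),\gamma(1)$ satisfies \eqref{eq:size}.
(Its side along $\sigma$ is nonnull, so it is also admitted in \cite{AB}.)
The function $f(t)=\delta(q,\gamma(t))$ vanishes at $0$ and $1$, and
satisfies $f''+Kef>0$ by \eqref{eq:key}. Lemma~\ref{lem:max}, applied to
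$-f$, gives $f\le0$, while triangle comparison gives $f\ge0$. So
$f\equiv0$, contradicting $f''+Kef>0$. Therefore $Q\ge0$.
\end{proof}

\end{document}
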